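\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{prb}[thm]{Problem}
\numberwithin{equation}{section}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\newcommand{\wec}[1]{{\mathbf{#1}}}
\newcommand{\m}[1]{{\mathbf{#1}}}
\newcommand{\atyp}{\mathbf{2}}

\begin{document}
\title[Linear or Exponential Growth]{Growth Rates of Finite Solvable
Algebras:\\ \vspace{2mm} {\normalsize\rm The Linear--Exponential Dichotomy}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the number of elements needed to generate the $n$-th
power of a nontrivial finite solvable algebra is either
$\lambda n+O(1)$, for a positive rational $\lambda$, or
$\Omega(2^n)$. The first case occurs exactly when the algebra is a
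spread of its type~$\atyp$ minimal sets.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

For a finite algebra $\m A$, let $d_{\m A}(n)$ be the smallest number
of elements that generate $\m A^n$. This function is the \emph{growth
rate} of $\m A$. Kearnes, Kiss and Szendrei \cite{kks3} asked whether
the growth rate of a finite solvable algebra must be linear or
exponential. In this paper we show that it must, characterize the
algebras of each kind, and determine the linear growth rates up to an
additive constant.

The subject goes back to Wiegold \cite{wiegold}, who showed that the
growth rate of a nontrivial finite group is logarithmic or linear. This
extends to finite algebras with a cube term \cite{kks2}, whereas among
arbitrary finite algebras polynomial growth of every degree occurs
\cite{kks1}. For solvable algebras, the linear--exponential dichotomy
is proved in \cite{kks3} under either of two extra hypotheses: left
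nilpotence, or the existence of a pointed cube term. Later Zhuk
\cite{zhuk} proved that every finite algebra has polynomially bounded
or exponential growth. His theorem does not restrict the degree of the
polynomial, and we know of no earlier result that excludes, say, a
solvable algebra of quadratic growth.

The main theorem of \cite{kks3} compares six conditions. We keep their
numbering and add a seventh.
\begin{enumerate}
\item[(i)] Some polynomial of $\m A$ is a Maltsev operation.
\item[(ii)] Some polynomial of $\m A$ is a pointed cube operation.
\item[(iii)] The set $A$ is a spread of type~$\atyp$ minimal sets
  (Definition~\ref{spread}).
\item[(iv)] $d_{\m A}(n)\in O(n)$.
\item[(v)] $d_{\m A}(n)\notin 2^{\Omega(n)}$.
\item[(vi)] All strongly abelian quotients of finite powers of $\m A$
  are trivial.
\item[(vii)] Some polynomial of $\m A$ is \emph{resilient}: it stays
  surjective when any one of its variables is fixed at any value.
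\end{enumerate}
Two problems about finite solvable algebras close \cite{kks3}.
Problem~9.1 asks whether (ii) implies (iii), and Problem~9.2 asks which
arrows in the chain
(iii)$\Rightarrow$(iv)$\Rightarrow$(v)$\Rightarrow$(vi) are
equivalences. Our main theorem answers both.

\begin{thm}\label{main}
Let $\m A$ be a finite solvable algebra with $k\ge 2$ elements, and let
$\rho$ be the intersection of its maximal congruences.
\begin{enumerate}
\item Conditions {\rm(iii), (iv), (v)} and {\rm(vii)} are equivalent.
  In particular, {\rm(ii)} implies {\rm(iii)}.
\item If these four conditions hold, then there is a positive rational
  number $\lambda$, depending only on $\m A/\rho$, such that
  \[
  \lceil\lambda(n-1)\rceil\le d_{\m A}(n)\le
  \lceil\lambda(n-1)\rceil+d_{\m A}(1)\qquad\text{for all }n\ge1.
  \]
\item If they fail, then $d_{\m A}(n)\ge 2^{n-2k}$ for all $n\ge 2k$.
\item Condition {\rm(vi)} is strictly weaker. It holds in a
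  three-element solvable algebra whose growth rate is $2^n-1$ for
  $n\ge 2$.
\end{enumerate}
\end{thm}

A formula for $\lambda$ is given in Theorem~\ref{slope}. Item (3) comes
from a small change in Zhuk's counting argument, and item (4) shows
that the base $2$ in it is best possible.

The central step is (v)$\Rightarrow$(vii), proved in
Section~\ref{resil_sec}. A resilient polynomial takes over the role
that a pointed cube term plays in \cite{kks3}, although it is not
required to satisfy any identity. The tool that lets us work without
identities is developed in Section~\ref{abs_sec}.
Sections~\ref{spread_sec} and~\ref{slope_sec} treat linear growth,
Section~\ref{exp_sec} treats exponential growth, and
Section~\ref{summary_sec} assembles the results.

\section{Preliminaries}\label{prelim}

\subsection{Notation}
Throughout, $\m A$ is a finite algebra with $k=|A|\ge2$, and $\m A^+$
is its expansion by all constants. We write $[n]=\{1,\ldots,n\}$, treat
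tuples as functions when convenient, and denote the constant tuple with
value $a$ by $\hat a$. A subuniverse of $\m A^n$ is \emph{diagonal} if
it contains all constant tuples. The diagonal subuniverses are the
subuniverses of $(\m A^+)^n$, so they are closed under the polynomials
of $\m A$ acting coordinatewise. A \emph{tolerance} is a symmetric
diagonal subuniverse of $\m A^2$. Maximal subuniverses and maximal
congruences are understood to be proper.

\subsection{Solvability and minimal sets}
Let $\alpha\le\beta$ be congruences. Then $\beta$ is \emph{abelian
over} $\alpha$ if the \emph{term condition}
\[
p(\wec a,\wec c)\equiv_\alpha p(\wec a,\wec d)
\quad\Longrightarrow\quad
p(\wec b,\wec c)\equiv_\alpha p(\wec b,\wec d)
\]
holds for all polynomials $p$ and all tuples
$\wec a\equiv_\beta\wec b$ and $\wec c\equiv_\beta\wec d$. A congruence
is \emph{abelian} if it is abelian over $0$. An algebra is
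\emph{solvable} if it has a chain of congruences
$0=\alpha_0\le\dots\le\alpha_h=1$ with each $\alpha_{i+1}$ abelian over
$\alpha_i$.

We use the following standard facts from \cite[Chapters~2, 3, 5
and~7]{hm}. Solvability of finite algebras is preserved by quotients,
finite products, reducts and the adjunction of constants. In a strongly
abelian algebra every binary polynomial $p$ satisfies
\begin{equation}\label{stc}
p(a,c)=p(b,d)\quad\Longrightarrow\quad p(a,e)=p(b,e).
\end{equation}
If $\eta$ is a maximal congruence of a finite solvable algebra $\m A$,
then $\m A/\eta$ is abelian, and either it is strongly abelian or
$\lb\eta,1\rb$ has type~$\atyp$. No $\lb\eta,1\rb$-minimal set is
contained in an $\eta$-class.

\begin{df}[\cite{kks3}]\label{spread}
A \emph{spread of type~$\atyp$ minimal sets}, or briefly a
\emph{spread}, is a set $p(U_1,\ldots,U_r)$, where $p$ is a polynomial
of $\m A$ and each $U_i$ is a minimal set for some prime quotient of
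type~$\atyp$.
\end{df}

\subsection{Known results on growth rates}
Theorem numbers refer to the arXiv versions of the papers cited.

\begin{thm}[From Theorem~2.2.1 and Corollary~2.2.5 of \cite{kks1}]
\label{estimates}
\mbox{}
\begin{enumerate}
\item $d_{\m A/\theta}(n)\le d_{\m A}(n)$ for every congruence
  $\theta$.
\item {\rm(Due to \cite{qr}.)}
  $d_{\m A^+}(n)\le d_{\m A}(n)\le d_{\m A^+}(n)+d_{\m A}(1)$.
\item A nontrivial abelian quotient of $\m A$ forces
  $d_{\m A}(n)\in\Omega(n)$.
\end{enumerate}
\end{thm}

\begin{thm}[From Theorem~2.12 and Section~9 of \cite{kks3}]\label{known}
Every finite algebra satisfies
{\rm(i)$\Rightarrow$(ii)$\Rightarrow$(v)} and
{\rm(iii)$\Rightarrow$(iv)$\Rightarrow$(v)$\Rightarrow$(vi)}.
Both {\rm(ii)$\Rightarrow$(i)} and {\rm(iii)$\Rightarrow$(ii)} have
finite solvable counterexamples.
\end{thm}

The counterexample to (ii)$\Rightarrow$(i) originates in \cite{kkv}.
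Conditions (i) and (ii), which are defined in \cite[Section~2]{kks3},
enter our arguments only through Theorem~\ref{known}.

\begin{thm}[Theorem~8.1 of \cite{kks3}]\label{semisimple}
A finite solvable algebra of linear growth whose maximal congruences
intersect to $0$ is affine, that is, polynomially equivalent to a
module.
\end{thm}

\begin{thm}[Theorem~3 of \cite{zhuk}]\label{zhuk}
Let $D_m$ be the set of all $\wec a\in A^{2m}$ such that
$a_{2l-1}=a_{2l}$ for at least one $l\in[m]$. Then
$d_{\m A}(n)\in2^{\Omega(n)}$ if and only if there is no $m\ge k$ for
which $D_m$ generates $\m A^{2m}$.
\end{thm}

Theorem~\ref{semisimple} is needed only for item (2) of
Theorem~\ref{main}, and Theorem~\ref{zhuk} only for item (3).

\section{Absorption in solvable algebras}\label{abs_sec}

Let $t$ be an operation of positive arity on a set $D$. A subset $Y$
\emph{absorbs $D$ with respect to $t$} if
$t(Y,\ldots,Y,D,Y,\ldots,Y)\subseteq Y$ for every position of $D$.

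\begin{thm}\label{absorption}
Let $t$ be a surjective polynomial of a finite solvable algebra $\m D$.
If a nonempty set $Y$ absorbs $D$ with respect to $t$, then $Y=D$.
\end{thm}

For idempotent $t$ this is known. It follows from Theorem~3.2 of
\cite{kks3}, and the lack of absorption in solvable idempotent algebras
is also a theorem of Barto, Kozik and Stanovsk\'y \cite{bks}. To
replace idempotence by surjectivity we use a lemma on maximal
subuniverses. Its case $\mu=1$ is contained in the results of Kearnes
\cite{ham}, and its proof is the familiar device of iterating twin
polynomials.

\begin{lm}\label{maxsub}
Let $M$ be a nonempty maximal subuniverse of a finite algebra $\m D$,
let $\mu$ be an abelian congruence, and let $\theta$ be the congruence
generated by $\mu\cap M^2$. Then $M$ is a union of $\theta$-classes.
\end{lm}

\begin{proof}
The congruence $\theta$ is the transitive closure of the set of pairs
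$(p(b),p(b'))$, where $p$ is a unary polynomial and
$(b,b')\in\mu\cap M^2$. So if the lemma fails, then there are such
$p,b,b'$ with $p(b)\in M$ and $d:=p(b')\notin M$.

Since $M\cup\{d\}$ generates $\m D$, we can write $p(x)=q(x,d)$, where
$q$ is a binary polynomial whose parameters lie in $M$. Put $q_1=q$ and
$q_{i+1}(x,y)=q(x,q_i(x,y))$. Each $q_i$ preserves $M$. Choose
$\ell\ge1$ so that the map $y\mapsto q_\ell(b,y)$ equals its own
square. From $q(b',d)=d$ and $q(b,d)\in M$ we obtain
\[
q_\ell(b',d)=d\qquad\text{and}\qquad e:=q_\ell(b,d)\in M.
\]
In particular $e\equiv_\mu d$. By the choice of $\ell$ we have
$q_\ell(b,d)=q_\ell(b,e)$. The term condition now gives
$d=q_\ell(b',d)=q_\ell(b',e)\in M$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{absorption}]
The algebra $\lb D;t\rb$ is solvable, so we may assume that
$\m D=\lb D;t\rb$. Take a counterexample with $|D|$ least. The
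hypotheses pass to quotients, so $Y$ meets every class of every nonzero
congruence of $\m D$.

The set $Y$ is a proper subuniverse; extend it to a maximal subuniverse
$M$. By solvability there is a nonzero abelian congruence $\mu$. Let
$\theta$ be as in Lemma~\ref{maxsub}. Some $\theta$-class misses $M$,
and hence misses $Y$, so $\theta=0$. Therefore $\mu$-related elements
of $Y$ are equal.

Let $N$ be the arity of $t$ and let $\wec d\in D^N$. Choose
$\wec y\in Y^N$ with $\wec y\equiv_\mu\wec d$. For each $j$, the
elements $t(\wec y)$ and $t(y_1,\ldots,y_{j-1},d_j,y_{j+1},\ldots,y_N)$
are $\mu$-related and lie in $Y$, so they are equal. By the term
condition,
\[
t(d_1,\ldots,d_{j-1},y_j,y_{j+1},\ldots,y_N)=
t(d_1,\ldots,d_{j-1},d_j,y_{j+1},\ldots,y_N).
\]
These equations for $j=1,\ldots,N$ give $t(\wec d)=t(\wec y)\in Y$.
Since $t$ is surjective, $Y=D$, a contradiction.
\end{proof}

\section{Resilient polynomials}\label{resil_sec}

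If $x$ is a variable of an operation $p$ on $A$ and $c\in A$, then
$p|_{x=c}$ denotes the operation of the remaining variables obtained by
fixing $x$ at $c$. For $X\subseteq A$, let $p[x\in X]$ be the set of
values taken by $p$ when $x$ ranges over $X$ and the other variables
range over $A$.

\begin{df}\label{resilient}
An operation $p$ of positive arity is \emph{resilient} if $p|_{x=c}$ is
surjective for every variable $x$ and every $c\in A$.

An operation is \emph{$0$-flexible} if it is surjective. An operation
$p$ is \emph{$(m+1)$-flexible} if it is surjective and, for every
variable $x$, there is some $c\in A$ such that $p|_{x=c}$ is
$m$-flexible.
\end{df}

\begin{thm}\label{existence}
If $\m A$ is solvable and $d_{\m A}(n)\notin2^{\Omega(n)}$, then $\m A$
has a resilient polynomial.
\end{thm}

(Thus (v)$\Rightarrow$(vii) for solvable algebras.)

We first obtain flexible terms by counting. Solvability is used
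afterwards, to pass from ``some $c$'' to ``every $c$''.

\begin{lm}\label{flexible}
If $d_{\m A}(n)\notin2^{\Omega(n)}$, then $\m A$ has an $m$-flexible
term operation for every $m\ge1$.
\end{lm}

\begin{proof}
There is an $n\ge1$ for which $N=d_{\m A}(n)$ satisfies
\begin{equation}\label{small}
k(1+kN)^m<\exp(n/k^{m+1}),
\end{equation}
since otherwise $d_{\m A}$ would have an exponential lower bound. Let
$\wec g_1,\ldots,\wec g_N$ generate $\m A^n$.

By an \emph{assignment} we mean a function $\sigma$ from a subset of
$[N]$ to $A$ whose domain has size $|\sigma|\le m$. There are at most
$(1+kN)^m$ assignments. Put
\[
I_\sigma=\{i\in[n]:\wec g_j(i)=\sigma(j)
\text{ for all }j\in\operatorname{dom}\sigma\},
\]
and call $\sigma$ \emph{heavy} if $|I_\sigma|\ge n/k^{|\sigma|}$. If
$\sigma$ is heavy and $\wec v\in A^n$ is chosen uniformly at random,
then the probability that $\wec v(I_\sigma)\ne A$ is at most
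\[
k(1-1/k)^{n/k^m}\le k\exp(-n/k^{m+1}).
\]
By (\ref{small}), some $\wec v$ satisfies $\wec v(I_\sigma)=A$ for all
heavy $\sigma$. Write $\wec v=t(\wec g_1,\ldots,\wec g_N)$ for a term
operation $t$, and let $t_\sigma$ be obtained from $t$ by fixing $x_j$
at $\sigma(j)$ for each $j\in\operatorname{dom}\sigma$.

Let $\sigma$ be heavy. The range of $t_\sigma$ contains
$\wec v(I_\sigma)$, so $t_\sigma$ is surjective. If $|\sigma|<m$ and
$j\notin\operatorname{dom}\sigma$, then $I_\sigma$ is the union of the
sets $I_\tau$, where $\tau$ runs over the $k$ extensions of $\sigma$ to
$j$. Hence one of these extensions is heavy. By downward induction on
$|\sigma|$, the operation $t_\sigma$ is $(m-|\sigma|)$-flexible for
every heavy $\sigma$. The empty assignment is heavy, so $t$ is
$m$-flexible.
\end{proof}

The next lemma adapts the classical pigeonhole proof that a sequence of
$k$ elements in an abelian group of order $k$ has a nonempty
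subsequence with sum zero.

\begin{lm}\label{zerosum}
Let $\beta$ be abelian over $\alpha$ in $\m A$, let $q$ be a $k$-ary
polynomial, and let $\wec u\equiv_\beta\wec v$ in $A^k$. There is a
nonempty $J\subseteq[k]$ such that the tuple $\wec w$ that agrees with
$\wec v$ on $J$ and with $\wec u$ elsewhere satisfies
$q(\wec w)\equiv_\alpha q(\wec u)$.
\end{lm}

\begin{proof}
Two of the $k+1$ elements $q(v_1,\ldots,v_i,u_{i+1},\ldots,u_k)$,
$0\le i\le k$, are equal, say those with indices $i<j$. In both of them
the first $i$ arguments are $v_1,\ldots,v_i$. Use the term condition to
replace these by $u_1,\ldots,u_i$. The result is the assertion for
$J=\{i+1,\ldots,j\}$.
\end{proof}

Call a subset of $A$ \emph{$\alpha$-dense} if it meets every class of
the congruence $\alpha$.

\begin{lm}\label{step}
Suppose that $\m A$ has a $k^2$-flexible polynomial and that $\beta$ is
abelian over $\alpha$. Then $\m A$ has a surjective polynomial $p$ such
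that $p[x\in X]$ is $\alpha$-dense for every variable $x$ of $p$ and
every $\beta$-dense set $X$.
\end{lm}

\begin{proof}
Assume that there is no such $p$, and let $q_0$ be a $k^2$-flexible
polynomial. We construct $q_1,\ldots,q_{k^2}$ by fixing one variable at
a time, so that $q_i$ is $(k^2-i)$-flexible.

Suppose that $q_{i-1}$ has been constructed, where $1\le i\le k^2$. It
is surjective, so by our assumption it has a variable, which we name
$x_i$, for which there are a $\beta$-dense set $X_i$ and an element
$a_i$ with
\begin{equation}\label{miss}
q_{i-1}[x_i\in X_i]\cap(a_i/\alpha)=\emptyset.
\end{equation}
Choose $c_i$ so that $q_i:=q_{i-1}|_{x_i=c_i}$ is $(k^2-i)$-flexible.
The variables $x_1,\ldots,x_{k^2}$ are distinct, and we list them first
among the variables of $q_0$.

There are an element $a$ and a $k$-element set $I\subseteq[k^2]$ such
that $a_i=a$ for all $i\in I$. As $q_{k^2}$ is surjective, there is a
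tuple $\wec u$ with $q_0(\wec u)=a$ and $u_i=c_i$ for all $i\le k^2$.
For each $i\in I$ choose $v_i\in X_i$ with $v_i\equiv_\beta u_i$. Apply
Lemma~\ref{zerosum} to $q_0$ as a function of the variables indexed by
$I$, the others being fixed as in $\wec u$. We obtain a nonempty
$J\subseteq I$ such that $q_0(\wec w)\equiv_\alpha a$, where $\wec w$
arises from $\wec u$ by changing $u_j$ to $v_j$ for all $j\in J$.

Let $i$ be the least element of $J$. Then $w_j=c_j$ for all $j<i$, and
$w_i\in X_i$. Therefore $q_0(\wec w)\in q_{i-1}[x_i\in X_i]$. Since
$a_i=a$, this contradicts (\ref{miss}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{existence}]
Let $0=\alpha_0\le\dots\le\alpha_h=1$ witness solvability. By
Lemma~\ref{flexible} we may apply Lemma~\ref{step} to each pair
$\alpha_i\le\alpha_{i+1}$. Let $p_i$ be the resulting polynomial, and
let $N_i$ be its arity. Define $t_h(x)=x$ and, for $i=h-1,\ldots,0$,
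\[
t_i=p_i\big(t_{i+1}(\wec x^1),\ldots,t_{i+1}(\wec x^{N_i})\big),
\]
where $\wec x^1,\ldots,\wec x^{N_i}$ are pairwise disjoint strings of
variables. Each $t_i$ is surjective.

We claim that the range of $t_i|_{x=c}$ is $\alpha_i$-dense for every
variable $x$ and every $c\in A$. This is clear for $i=h$. Suppose that
it holds for $i+1$, and let $x$ occur in $\wec x^j$. After $x$ is fixed
at $c$, the $j$-th argument of $p_i$ ranges over an
$\alpha_{i+1}$-dense set, while the other arguments range independently
over $A$. By the choice of $p_i$, the resulting values form an
$\alpha_i$-dense set. This proves the claim. The only $\alpha_0$-dense
set is $A$, so $t_0$ is resilient.
\end{proof}

\section{Generating sets and spreads}\label{spread_sec}

In this section and the next, \emph{$\m A$ is solvable and has a
resilient polynomial~$t$}.

\begin{thm}\label{generators}
Fix an element $0\in A$. Then $\m A^n$ is generated by the constant
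tuples together with the tuples that differ from $\hat0$ in one
coordinate. Hence $d_{\m A}(n)\le(k-1)n+k$.
\end{thm}

(Thus (vii)$\Rightarrow$(iv) for solvable algebras. Theorem~4.1 of
\cite{kks3} obtains a similar generating set from a pointed cube term.)

For $B\subseteq A\times A^r$, where $r\ge1$, the \emph{fiber} of $B$
over $\wec y\in A^r$ is $B_{\wec y}=\{a\in A:(a,\wec y)\in B\}$.

\begin{lm}\label{fullfiber}
Let $B$ be a diagonal subuniverse of $\m A\times\m A^r$ with no empty
fiber. If some fiber equals $A$, then $B=A\times A^r$.
\end{lm}

\begin{proof}
Let $Y=\{\wec y\in A^r:B_{\wec y}=A\}$, a nonempty set. Acting
coordinatewise, $t$ is a surjective polynomial of the solvable algebra
$\m A^r$. By Theorem~\ref{absorption} it suffices to show that $Y$
absorbs $A^r$ with respect to $t$.

Let $N$ be the arity of $t$, and let $\wec y_1,\ldots,\wec y_N\in A^r$
satisfy $\wec y_i\in Y$ for all $i\ne j$. Pick $a_j\in B_{\wec y_j}$.
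Given $a\in A$, resilience provides elements $a_i$ $(i\ne j)$ with
$t(a_1,\ldots,a_N)=a$. All pairs $(a_i,\wec y_i)$ lie in $B$, and hence
so does $(a,t(\wec y_1,\ldots,\wec y_N))$. As $a$ was arbitrary,
$t(\wec y_1,\ldots,\wec y_N)\in Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{generators}]
The case $n=1$ is trivial. For $n>1$, let $B$ be the subuniverse of
$\m A\times\m A^{n-1}$ generated by the given tuples. It is diagonal,
it projects onto $A^{n-1}$ by induction, and its fiber over $\hat0$ is
$A$. Now apply Lemma~\ref{fullfiber}.
\end{proof}

We can now strengthen Lemma~\ref{fullfiber}. The passage from a linked
relation to a full fiber in the next proof is a standard one; it
appears, for instance, in the proof of the Absorption Theorem of Barto
and Kozik \cite{bk}.

\begin{lm}\label{linked}
Let $B$ be a proper diagonal subuniverse of $\m A\times\m A^r$ with no
empty fiber. Then there is a maximal congruence $\eta$ of $\m A$ such
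that every fiber of $B$ is contained in an $\eta$-class.
\end{lm}

\begin{proof}
Let $C_s(B)$ be the set of tuples in $A^s$ whose entries lie in a
common fiber of $B$. This is a diagonal subuniverse of $\m A^s$, and
$C_2(B)$ is a tolerance.

Suppose that $C_2(B)=A^2$. Then $C_k(B)$ contains all tuples with at
most two distinct entries, so $C_k(B)=A^k$ by
Theorem~\ref{generators}. Considering a tuple that lists $A$, we see
that some fiber of $B$ equals $A$. This contradicts
Lemma~\ref{fullfiber}, since $B$ is proper. Thus $C_2(B)\ne A^2$.

The same reasoning applies with any tolerance $T\ne A^2$ in place of
$B$, and shows that the tolerance $C_2(T)=T\circ T$ also differs from
$A^2$. Repeated squaring of $C_2(B)$ leads to its transitive closure,
which is therefore a proper congruence. Any maximal congruence above it
serves as $\eta$.
\end{proof}

\begin{thm}\label{spreadthm}
The set $A$ is a spread of type~$\atyp$ minimal sets.
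\end{thm}

(Thus (vii)$\Rightarrow$(iii) for solvable algebras.)

\begin{proof}
By Theorems~\ref{generators} and~\ref{known}, $\m A$ satisfies (vi).
Hence $\lb\eta,1\rb$ has type~$\atyp$ for every maximal congruence
$\eta$. In particular type~$\atyp$ minimal sets exist, and constant
polynomials show that singletons are spreads. If $S_1,\ldots,S_r$ are
spreads and $f$ is a polynomial, then $f(S_1,\ldots,S_r)$ is a spread,
as one sees by composing polynomials in disjoint variables. Therefore
\[
E_n=\bigcup\{S^n: S\text{ is a spread}\}
\]
is a diagonal subuniverse of $\m A^n$.

Suppose that $E_n\ne A^n$ for some $n$, and take the least such $n$.
Then $n\ge2$. Every $\wec y\in A^{n-1}$ lies in $E_{n-1}$, so
$(y_1,\wec y)\in E_n$, and $E_n$ has no empty fiber. Let $\eta$ be the
congruence provided by Lemma~\ref{linked}, let $U$ be an
$\lb\eta,1\rb$-minimal set, and let $u\in U$. Since $U$ is a spread, it
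is contained in the fiber of $E_n$ over $\hat u$, and therefore in an
$\eta$-class. This is impossible.

Thus $E_k=A^k$. A tuple listing $A$ then belongs to $S^k$ for some
spread $S$, and so $S=A$.
\end{proof}

\section{The slope of a linear growth rate}\label{slope_sec}

We keep the hypotheses of Section~\ref{spread_sec}, and let $\rho$ be
the intersection of the maximal congruences of $\m A$. By
Theorems~\ref{generators} and~\ref{estimates}, the nontrivial solvable
algebra $\m A/\rho$ has linear growth. By Theorem~\ref{semisimple} it
is polynomially equivalent to a module $V$ over a unital ring $R$. We
may take $V$ to be faithful, so $R$ is finite. The maximal submodules
of $V$ intersect to zero, hence
\[
V\cong S_1^{m_1}\oplus\dots\oplus S_\ell^{m_\ell}
\]
for pairwise nonisomorphic simple modules $S_i$ and integers $m_i\ge1$.
Let $r_i$ be the dimension of $S_i$ over the field
$\operatorname{End}_R(S_i)$.

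\begin{thm}\label{slope}
Let $\lambda=\max_i m_i/r_i$. Then
$d_{\m A^+}(n)=\lceil\lambda(n-1)\rceil$ for all $n\ge1$.
\end{thm}

The reduction to $\m A/\rho$ follows the plan used for cube terms in
\cite{kks2}: one projects a maximal subuniverse onto a minimal set of
coordinates where it is proper. Here Lemma~\ref{linked} replaces the
parallelogram property used there.

\begin{lm}\label{frattini}
Every maximal subuniverse $M$ of $(\m A^+)^n$ is a union of classes of
the product congruence $\rho^n$.
\end{lm}

\begin{proof}
Let $I\subseteq[n]$ be minimal such that the projection $B=\pi_I(M)$
differs from $A^I$. Since $M$ is diagonal, $|I|\ge2$. Since $M$ is
maximal, $M=\pi_I^{-1}(B)$. It suffices to show that $M$ is closed
under changing one coordinate $i$ within its $\rho$-class, and this is
clear if $i\notin I$.

Let $i\in I$, and view $B$ as a subuniverse of
$\m A\times\m A^{I\setminus\{i\}}$. By the minimality of $I$, no fiber
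is empty. Take $\eta$ from Lemma~\ref{linked}, and put
\[
B'=\{(a,\wec y):(b,\wec y)\in B\text{ for some }b\equiv_\eta a\}.
\]
This is a subuniverse containing $B$. It is proper, because each of its
fibers is a single $\eta$-class. Hence $M=\pi_I^{-1}(B')$ by
maximality. As $\rho\le\eta$, the required closure follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{slope}]
By Lemma~\ref{frattini}, no proper subuniverse of $(\m A^+)^n$ meets
every $\rho^n$-class. So a set generates $(\m A^+)^n$ if and only if
its image generates $((\m A/\rho)^+)^n$. The subuniverses of the latter
algebra are the submodules of $V^n$ that contain the diagonal $\Delta$.
Therefore $d_{\m A^+}(n)$ is the least number of generators of the
module $V^n/\Delta\cong V^{n-1}$.

The finite ring $R$ has a faithful semisimple module, so it is
semisimple, and by the Wedderburn--Artin theorem
$R\cong\bigoplus_i S_i^{r_i}$ as a module. Thus $V^{n-1}$ is a quotient
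of $R^g$ if and only if $gr_i\ge(n-1)m_i$ for all $i$. The least such
$g$ is $\lceil\lambda(n-1)\rceil$.
\end{proof}

Every positive rational $m/r$ occurs as $\lambda$: take the $m$-th
power of the module $\mathbb Z_2^r$ over the ring of $r\times r$
matrices over $\mathbb Z_2$.

\section{Exponential growth}\label{exp_sec}

The next theorem does not need solvability. Its proof is that of
Lemma~6 and Theorem~7 of Zhuk \cite{zhuk}, except that we count all
bipartitions of a set of coordinates, where he counts the balanced
ones.

\begin{thm}\label{basetwo}
If $d_{\m A}(n)\in2^{\Omega(n)}$, then $d_{\m A}(n)\ge2^{n-2k}$ for all
$n\ge2k$.
\end{thm}

\begin{proof}
Index the coordinates of $A^n$ by a disjoint union $P\cup A$ with
$|P|=n-k$. Put $m=k^2n^2$. By Theorem~\ref{zhuk}, some
$\wec w\in A^{2m}$ lies outside the subuniverse $\lb D_m\rb$ generated
by $D_m$. There is a pair $(a,b)$ for which the set
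$L=\{l\in[m]:(w_{2l-1},w_{2l})=(a,b)\}$ has at least $n^2$ elements.

Let $S$ be a nonempty proper subset of $P$. Choose
$\varphi\colon[2m]\to P\cup A$ so that
$l\mapsto(\varphi(2l-1),\varphi(2l))$ maps $L$ onto
$S\times(P\setminus S)$, and so that $\varphi(j)=w_j$ at all remaining
positions $j$. Then
\[
B=\{\wec x\in A^{P\cup A}:\wec x\circ\varphi\in\lb D_m\rb\}
\]
is a subuniverse. It is proper, since the tuple $\wec x$ that is $a$ on
$S$, $b$ on $P\setminus S$ and the identity on $A$ has
$\wec x\circ\varphi=\wec w$. It contains every $\wec x$ for which
$\wec x(S)$ meets $\wec x(P\setminus S)$, since then
$\wec x\circ\varphi\in D_m$.

Consequently, any generating set of $\m A^n$ has a member $\wec g$ with
$\wec g(S)\cap\wec g(P\setminus S)=\emptyset$. In that case
$S=P\cap\wec g^{-1}(X)$ for a nonempty proper subset $X$ of $A$, so a
given $\wec g$ serves at most $2^k-2$ sets $S$. Hence
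\[
d_{\m A}(n)\ge\frac{2^{n-k}-2}{2^k-2}\ge2^{n-2k}.\qedhere
\]
\end{proof}

For left nilpotent algebras, exponential growth is always witnessed by
a strongly abelian quotient of a power \cite[Theorem~1.1]{kks3}. This
is not so for solvable algebras.

\begin{exmp}\label{example}
Let $A=\{0,1,2\}$, and write $\bar x\in\{0,1\}$ for the residue of an
integer $x$ modulo $2$. Let $\m A=\lb A;\oplus,*\rb$, where
\[
x\oplus y=\overline{x+y},\qquad
x*y=\begin{cases}x&\text{if $y$ is even,}\\
\bar x&\text{if $y$ is odd.}\end{cases}
\]

\emph{The algebra is solvable.} The map $x\mapsto\bar x$ is a
homomorphism onto the abelian algebra on $\{0,1\}$ whose operations are
addition modulo $2$ and the first projection. Let $\alpha$ be its
kernel. On a product of $\alpha$-classes, each basic operation is
either constant or the first projection. By induction, the restriction
of any polynomial to a product of $\alpha$-classes depends on at most
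one variable. This implies the term condition, so $\alpha$ is abelian.

\emph{It satisfies} (vi). Suppose that $\m A^n/\theta$ is strongly
abelian, and let $\wec u\in A^n$. Since
$\wec u\oplus\wec u=\hat0\oplus\hat0$, implication (\ref{stc}) yields
$\wec u\oplus\hat0\equiv_\theta\hat0\oplus\hat0=\hat0$. The case
$\wec u=\hat1$ gives $\hat1\equiv_\theta\hat0$. Therefore every
$\wec u$ satisfies
\[
\wec u=\wec u*\hat0\equiv_\theta\wec u*\hat1
=\wec u\oplus\hat0\equiv_\theta\hat0,
\]
and the quotient is trivial.

\emph{Its growth rate is $2^n-1$ for $n\ge2$.} Put
$W=\{1,2\}^n\setminus\{\hat1\}$. A tuple $\wec w\in W$ has an entry
$2$, so it is not a value of $\oplus$. It has no entry $0$, so
$\wec x*\wec y=\wec w$ forces $\wec x=\wec w$. Thus
$A^n\setminus\{\wec w\}$ is a subuniverse, and every generating set
contains $W$.

Conversely, for $n\ge2$ the residues of the members of $W$ include all
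unit vectors, so $W$ generates every element of $\{0,1\}^n$ by means of
$\oplus$. Any $\wec u\ne\hat1$ equals $\wec w*\wec y$, where
$\wec w\in W$ is obtained from $\wec u$ by changing each $0$ to $2$,
and $\wec y\in\{0,1\}^n$ has $1$ exactly where $\wec u$ has $0$. Hence
$W$ generates $\m A^n$.
\end{exmp}

No smaller example exists, since a two-element solvable algebra is
abelian, and hence left nilpotent.

\section{Summary and problems}\label{summary_sec}

\begin{proof}[Proof of Theorem~\ref{main}]
Theorem~\ref{known} gives (iii)$\Rightarrow$(iv)$\Rightarrow$(v) and
(ii)$\Rightarrow$(v). Theorem~\ref{existence} gives
(v)$\Rightarrow$(vii), and Theorem~\ref{spreadthm} gives
(vii)$\Rightarrow$(iii). This proves (1). Item (2) follows from
Theorems~\ref{slope} and~\ref{estimates}~(2). Item (3) is
Theorem~\ref{basetwo}, and item (4) is Example~\ref{example}.
\end{proof}

Both bounds in item (2) can be attained for all $n$. The lower bound is
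attained when every element is named by a constant, and the upper bound
by a group of prime order, where $\lambda=1$ and $d_{\m A}(n)=n$.

The relationship among the conditions is now completely known for
finite solvable algebras:
\[
\text{(i)}\Longrightarrow\text{(ii)}\Longrightarrow
\Big[\;\text{(iii)}\Longleftrightarrow\text{(iv)}\Longleftrightarrow
\text{(v)}\Longleftrightarrow\text{(vii)}\;\Big]
\Longrightarrow\text{(vi)}.
\]
By Theorem~\ref{known} and Example~\ref{example}, none of the three
one-way arrows can be reversed. Moreover, a single value of $d_{\m A}$
decides which side of the dichotomy $\m A$ is on.

\begin{cor}
A solvable algebra $\m A$ with $k\ge2$ elements has linear growth if
and only if $d_{\m A}(4k)<4^k$.
\end{cor}

\begin{proof}
If the growth is linear, then $\lambda\le\max_i m_i\le\log_2k\le k-1$,
so
\[
d_{\m A}(4k)\le(k-1)(4k-1)+k=(2k-1)^2<4^k.
\]
Otherwise $d_{\m A}(4k)\ge4^k$ by Theorem~\ref{main}~(3).
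\end{proof}

Two finer questions are not answered by our arguments.

\begin{prb}
If $\m A$ is a finite solvable algebra of linear growth, is the bounded
sequence $d_{\m A}(n)-\lambda n$ eventually periodic?
\end{prb}

\begin{prb}
What is the computational complexity of deciding whether a finite
solvable algebra, given by its operation tables, has linear growth?
\end{prb}

\end{document}
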